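# Correlation in multiple kernel learning: the weights are easier to learn than the function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse multiple kernel learning under an unknown, dependent design. Known polynomial-time methods have excess risk of order $\beta^2d\epsilon^2$. Here $d$ is the number of active kernels, $\epsilon^2$ is the rate for one kernel, and $\beta$ measures correlation in the dictionary. Exhaustive search attains $d\epsilon^2$, and in linear regression the factor $\beta^2$ is a known computational obstruction. We show that this obstruction disappears, to first order, when the components are nonparametric. The reason is that the kernel weights can be learned at the rate of testing, which is polynomially faster than the rate of estimation. A local search on a nonconvex correction of the usual criterion achieves this in polynomial time, for arbitrary bounded kernels, under the compatibility condition alone. The resulting estimator has excess risk of order $d\epsilon^2$ even when $\beta$ and $d$ grow as small powers of the sample size. No tuning of the usual convex penalty has this property.

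## 1. Introduction

We observe
$$Y_i=f_*(X_i)+\xi_i,\qquad i=1,\dots,n .$$
The points $X_i$ are drawn independently from an unknown distribution $\Pi$. The errors $\xi_i$ are independent standard Gaussian variables, independent of the design. We write $\|\cdot\|$ for the norm of $L_2(\Pi)$ and $\|\cdot\|_n$ for its empirical version. The excess risk of a prediction rule $f$ is $\|f-f_*\|^2$.

We are given measurable kernels $K_1,\dots,K_N$ with $K_j(x,x)\le1$. Their reproducing kernel Hilbert spaces $\mathcal H_1,\dots,\mathcal H_N$ are assumed separable. The target is sparse if $f_*=\sum_{j\in J}f_j$ with $f_j\in\mathcal H_j$, for an unknown set $J$ of small size $d\ge 1$.

Throughout, $N\ge2$, $\Lambda=\log(Nn)$ and $n\ge4\Lambda$. The letters $C,c,C_1,\dots$ denote positive numerical constants. We identify a function with the vector of its values at the design points. The Euclidean norm is written $|\cdot|$, so that $|h|=\sqrt n\|h\|_n$.

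### 1.1. Estimation and testing in reproducing kernel Hilbert spaces

Let $\lambda_1^{(j)}\ge\lambda_2^{(j)}\ge\cdots$ be the eigenvalues of the integral operator of $K_j$ on $L_2(\Pi)$. Let $\hat\lambda_k^{(j)}$ be those of the matrix $\hat K_j=(K_j(X_i,X_l)/n)_{i,l}$. Two radii are attached to these spectra.

The *estimation radius* $\epsilon$ is the smallest number not less than $\sqrt{4\Lambda/n}$ such that
$$\Big(\frac1n\sum_k\min\big(\lambda_k^{(j)},\delta^2\big)\Big)^{1/2}\le\epsilon\delta+\epsilon^2\qquad\text{for all }\delta\in(0,1]\text{ and all }j .$$
Its empirical version $\hat\epsilon$ is defined in the same way from the $\hat\lambda_k^{(j)}$. Both are at most $1$. They are the largest of the regularization parameters in Koltchinskii and Yuan (2010).

The second radius depends on the counting function
$$m(\rho)=\max_j\#\{k:\lambda_k^{(j)}\ge\rho^2\}.$$
Estimating a Gaussian mean in $m$ dimensions costs a squared error of order $m/n$. The same mean can be detected once its squared length is of order $\sqrt m/n$. The *testing radius* therefore solves $n\rho^2\asymp\sqrt{m(\rho)\Lambda}+\Lambda$; see Ingster and Suslina (2003).

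**Example.** Suppose $\max_j\lambda_k^{(j)}\asymp k^{-2\alpha}$ with $\alpha>1/2$, as for Sobolev spaces, and $\Lambda=n^{o(1)}$. Then
$$\epsilon^2\asymp n^{-2\alpha/(2\alpha+1)},\qquad \rho^2\asymp(\sqrt\Lambda/n)^{4\alpha/(4\alpha+1)} .$$
The testing radius is smaller by a power of $n$. For kernels of rank one there is no such gap.

### 1.2. Sparse recovery via regularization

Koltchinskii and Yuan (2010), following Meier, van de Geer and Bühlmann (2009), studied the convex criterion
$$\Big\|Y-\sum_jh_j\Big\|_n^2+\tau_1\sum_j\|h_j\|_n+\tau_2\sum_j\|h_j\|_{\mathcal H_j},\tag{1}$$
with $\tau_1\asymp\hat\epsilon$ and $\tau_2\asymp\hat\epsilon^2$. Their aim was a method that adapts both to sparsity and to the design. Their bound has order $\beta^2d\epsilon^2$, where $\beta$ is a constant describing how nearly the spaces $\mathcal H_j$ are linearly dependent.

Later work relaxed their boundedness assumption and enlarged the function classes. See Raskutti, Wainwright and Yu (2012), Suzuki and Sugiyama (2013), Tan and Zhang (2019), and Haris, Simon and Shojaie (2022). Ferrere, Gamboa and Loubes (2026) treat nonsparse additive models with a joint density bounded above and below. In these works the fast rate either assumes a well-conditioned design or is multiplied by a constant like $\beta^2$. Selecting first and then refitting (Huang, Horowitz and Wei, 2010) can recover the support when every active component is large.

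The factor $\beta^2$ has no statistical origin. Methods that search or average over supports avoid it (Suzuki, 2012), but they are not known to run in polynomial time.

In linear regression the factor is tied to computation. Zhang, Wainwright and Jordan (2014) proved that polynomial-time estimators with $d$-sparse output must pay it, unless $\mathrm{NP}\subset\mathrm{P/poly}$. Related obstructions appear in Foster, Karloff and Thaler (2015), Zhang, Wainwright and Jordan (2017) and Bellec (2018). Known ways around them restrict the spectrum of the design (Kelner, Koehler, Meka and Rohatgi, 2023) or take the support at random (Chandrasekaran, Meka and Stavropoulos, 2025).

We show that kernels behave differently. Correlation makes it hard to decide which kernels to use, and that decision is a testing problem. If it is solved at the testing radius, its cost is of lower order than $d\epsilon^2$.

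Selection at the testing radius is known in white noise models, where the components are orthogonal. See Comminges and Dalalyan (2012), Gayraud and Ingster (2012), and Butucea and Stepanova (2017). Our task is to achieve it in polynomial time for correlated kernels. The penalty (1) cannot do so, because it must be large enough to suppress the whole noise in each space.

### 1.3. A corrected choice of the kernel weights

Fix a dyadic number $\rho\in[n^{-1/2},1]$. Let $V_j\subset\mathbb R^n$ be spanned by the eigenvectors of $\hat K_j$ whose eigenvalues are at least $\rho^2$. Let $P_j$ be the orthogonal projection onto $V_j$. For weights $w\in[0,\infty)^N$ and a level $t\ge1$, put
$$M_w=\Big(\mathrm{Id}+\sum_jw_jP_j\Big)^{-1},\qquad \hat F_t(w)=\langle Y,M_wY\rangle+\operatorname{tr}(\mathrm{Id}-M_w)+t^2\sum_jw_j .\tag{2}$$

Without the trace, (2) is the classical convex criterion for learning a kernel; see Lanckriet et al. (2004), Micchelli and Pontil (2005) and Bach (2008). The trace is a correction in the spirit of Mallows (1973). It destroys convexity. In return, $\hat F_t-n$ is an unbiased estimate of the convex criterion that noiseless data would give.

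**The search.** Let $q=32$, and restrict each $\sqrt{w_j}$ to the nonnegative multiples of $1/q$. A *move* changes one $\sqrt{w_j}$ by $\pm1/q$. Start from $w=0$ and $t=t_0$, the smallest power of $4$ that is at least $Nn$. Then repeat:

1. While some move lowers $\hat F_t$ by at least $q^{-3}t^2$, make such a move.
2. Record the current vector as $\hat w(\rho,t)$.
3. Stop if $t=1$. Otherwise replace $(w,t)$ by $(4w,t/4)$.

The use of small forward and backward steps resembles the stagewise Lasso of Zhao and Yu (2007).

**The estimator.** Run the search for each dyadic $\rho\in[n^{-1/2},1]$. For each recorded vector and each integer $0\le k\le\min(N,n\hat\epsilon^2/\Lambda)$, take the set of the $k$ indices with the largest weights. Call the resulting list of sets $\mathcal I$. Define
$$\operatorname{pen}_I(h)=\hat\epsilon^2\,\#I+\hat\epsilon\sum_{j\notin I}\|h_j\|_n+\hat\epsilon^2\sum_j\|h_j\|_{\mathcal H_j}.$$
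Let $(\hat I,\hat f_1,\dots,\hat f_N)$ minimize
$$\Big\|Y-\sum_jh_j\Big\|_n^2+111\operatorname{pen}_I(h)\tag{3}$$
over $I\in\mathcal I$ and $h_j\in\mathcal H_j$. The estimator is $\hat f=\sum_j\hat f_j$. Minimizing over all sets $I$ would give a capped penalty of the kind studied by Zhang (2010). The search supplies a short list that contains a good set.

The procedure runs in time polynomial in $n$, $N$ and $|Y|$. Indeed, $\hat F_t$ is nonnegative and starts at $|Y|^2$. Each move lowers it by at least $q^{-3}$, and each change of level raises it by at most $n$. A search therefore makes $O(|Y|^2+n\Lambda)$ moves. For each $I$, (3) is a finite-dimensional convex problem. The procedure uses no knowledge of $\Pi$, $d$, $\beta$ or the smoothness.

Section 2 states the results. Section 3 compares empirical and population quantities and treats the criterion (3). Section 4 proves the main theorems from one lemma about the search, and Section 5 proves that lemma.

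## 2. Oracle inequalities

### 2.1. Geometry of the dictionary

Let $\beta\ge1$ be such that, for all $h_j\in\mathcal H_j$,
$$\sum_{j\in J}\|h_j\|\le\frac1{18}\sum_{j\notin J}\|h_j\|+\beta\sqrt d\,\Big\|\sum_jh_j\Big\|.\tag{4}$$
This is a compatibility condition for the single set $J$. By the Cauchy–Schwarz inequality, it holds with $\beta=\max(1,\beta_{2,18}(J;\Pi))$ in the notation of Koltchinskii and Yuan (2010). We assume nothing else about the dependence between the spaces. In particular, the inactive spaces may overlap. Put
$$s=\beta^2d .$$

### 2.2. Excess risk bounds

**Theorem 1.** *Let $f_*=\sum_{j\in J}f_j$ with $\sum_{j\in J}\|f_j\|_{\mathcal H_j}\le d$, and assume (4). Let $\rho$ be any number satisfying*
$$C_1\Big(s\Lambda^4+\sqrt{m(\rho/2)\Lambda}\Big)\le n\rho^2\le n\epsilon^2/s.\tag{5}$$
*Then, with probability at least $1-C/(Nn)$,*
$$\|\hat f-f_*\|^2\le C\big(d\epsilon^2+s^{3/2}\epsilon\rho\big).\tag{6}$$

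The first term in (6) does not involve $\beta$. The second is of lower order when $\beta^6d\ll\epsilon^2/\rho^2$. The upper bound in (5) only describes the range in which (6) is at least as good as the known order $s\epsilon^2$.

In the setting of the Example, fix
$$\gamma<\frac{2\alpha}{(2\alpha+1)(4\alpha+1)}$$
and suppose $\beta^6d\le n^\gamma$. For large $n$, a constant multiple of the testing radius satisfies (5), and (6) becomes
$$\|\hat f-f_*\|^2\lesssim d\,n^{-2\alpha/(2\alpha+1)} .$$
The implied constant depends only on the eigenvalue decay. This is the minimax rate for *independent* covariates (Raskutti, Wainwright and Yu, 2012). Thus correlation of polynomial strength costs nothing in the rate, although the method runs in polynomial time. No lower bound on the size of the active components is needed.

The next theorem is the source of this gain. Write $f_j=0$ for $j\notin J$.

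**Theorem 2.** *Under the assumptions of Theorem 1, let $\rho$ be dyadic. With probability at least $1-C/(Nn)$, for every level $t\ge C_2\sqrt{sn}\,\rho$ of the search, the numbers $a_j=t\,\hat w_j(\rho,t)/\sqrt n$ satisfy*
$$\sum_{j=1}^N\Big(\sqrt{a_j}-\sqrt{\|f_j\|_n}\Big)^2\le C\,\frac{st}{\sqrt n}.$$

At the smallest such level the right-hand side is of order $s^{3/2}\rho$. Every kernel with $\|f_j\|_n>Cs^{3/2}\rho$ then receives a larger weight than every inactive kernel. For bounded $s$ in the Example, this is the separation rate known from the white noise model. It is far below the accuracy $\epsilon$ with which $f_j$ itself can be estimated.

The gain over (1) is real, and does not come from a loose analysis of that criterion.

**Proposition 3.** *Let $n$ be a power of two. Suppose that $\beta\ge16$, $N\ge\beta^2+2$, $D\ge C\beta^{10}\Lambda$, $ND\le n$ and $\beta^2D\le\sqrt n$. There are a fixed design, kernels of rank $D$, and a target $f_*=f_1+f_2$ with $\|f_j\|_{\mathcal H_j}\le1$, such that (4) holds for the empirical norm and $\hat\epsilon^2\asymp D/n$. With probability at least $1-C/(Nn)$, every minimizer $\tilde f$ of (1), for every $\tau_1,\tau_2\ge0$, satisfies*
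$$\|\tilde f-f_*\|_n^2\ge c\beta^2D/n,\qquad\text{whereas}\qquad\|\hat f-f_*\|_n^2\le CD/n .$$

**Remarks.** 1. We do not remove the geometric condition. We confine its effect to a lower-order term. The admissible power of $n$ is small, and we do not claim that the exponent $3/2$ in (6) is optimal.

2. The results concern quadratic loss and Gaussian errors of known variance. Koltchinskii and Yuan allow more general losses. Theorem 7 below allows a misspecified target, but its approximation error then also enters the term that involves $\beta$.

3. For kernels of rank one, $\epsilon^2\asymp\Lambda/n$ and (5) has no solution. There is thus no conflict with the lower bounds for linear regression.

## 3. Preliminary bounds

We use the following standard description of values at the design points. Let $e_k$ be orthonormal eigenvectors of $\hat K_j$. The vector of values of $h\in\mathcal H_j$ has the form
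$$\sum_k\sqrt{n\hat\lambda_k^{(j)}}\,c_ke_k,\qquad |c|\le\|h\|_{\mathcal H_j}.\tag{7}$$
Conversely, each such vector comes from a function of norm at most $|c|$.

We regard an element of $V_j$ as the function of least norm with those values. Then
$$\|h\|_{\mathcal H_j}\le\|h\|_n/\rho\quad(h\in V_j),\qquad \|h-P_jh\|_n\le\rho\|h\|_{\mathcal H_j}\quad(h\in\mathcal H_j).\tag{8}$$

### 3.1. Empirical and population geometry

**Lemma 4.** *With probability at least $1-C/(Nn)$, the following hold.*

*(a) $c\epsilon\le\hat\epsilon\le C\epsilon$.*

*(b) For all $j$ and all $h\in\mathcal H_j$,*
$$\big|\|h\|_n^2-\|h\|^2\big|\le\tfrac12\|h\|^2+\frac{C\Lambda}n\|h\|_{\mathcal H_j}^2 .$$

*(c) For all $h_j\in\mathcal H_j$,*
$$\Big\|\sum_jh_j\Big\|^2\le2\Big\|\sum_jh_j\Big\|_n^2+\frac{C\Lambda^4}n\Big(\sum_j\|h_j\|_{\mathcal H_j}\Big)^2 .$$

*Proof.* Part (a) is the comparison in Section 3.2 of Koltchinskii and Yuan (2010), in particular their Proposition 5 and Theorem 6. We apply it with $A=4$ and with $Nn$ in place of $N$, and take a union bound over $j$.

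For (b), let $k_x=K_j(\cdot,x)$ and $T=\mathbb E\,k_X\otimes k_X$. For $\nu>0$ set
$$Z_i=(T+\nu)^{-1/2}(k_{X_i}\otimes k_{X_i})(T+\nu)^{-1/2}.$$
Then $\|Z_i\|\le1/\nu$ and $\mathbb EZ_i^2\preceq\nu^{-1}\mathbb EZ_i$. Also $\|\mathbb EZ_i\|\le1$ and $\operatorname{tr}\mathbb EZ_i\le1/\nu$. Bernstein's inequality for self-adjoint operators (Minsker, 2017) gives, for $n\nu\ge C$,
$$\mathbb P\Big(\Big\|\frac1n\sum_iZ_i-\mathbb EZ_1\Big\|>\frac12\Big)\le C\nu^{-1}e^{-cn\nu}.$$
Take $\nu=C\Lambda/n$ and a union bound over $j$.

For (c), we use Theorem 1 of Srebro, Sridharan and Tewari (2010) with the squared loss. Consider a class of functions bounded by $1$ whose Rademacher complexity is at most $\mathfrak R$ on every sample of size $n$. The theorem implies that, with probability $1-e^{-x}$, every $h$ in the class satisfies
$$\|h\|^2\le2\|h\|_n^2+C(\mathfrak R^2\log^3n+x/n).$$
Take the class of sums with $\sum_j\|h_j\|_{\mathcal H_j}\le1$. Its complexity is the expected maximum over $j$ of the $\mathcal H_j$-norm of $n^{-1}\sum_i\pm K_j(\cdot,x_i)$, with independent random signs. Each norm has mean at most $n^{-1/2}$, so the bounded differences inequality gives $\mathfrak R\le C\sqrt{\Lambda/n}$. Choose $x=\Lambda$ and use homogeneity. ∎

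The empirical form of (4) that we need is
$$\sum_{j\in J}|h_j|\le\frac13\sum_{j\notin J}|h_j|+\sqrt s\,\Big|\sum_jh_j\Big|\qquad\text{for all }h_j\in V_j .\tag{9}$$

**Lemma 5.** *Assume (4) and $n\rho^2\ge C_1s\Lambda^4$. On the event of Lemma 4, $\dim V_j\le m(\rho/2)$ for all $j$, and (9) holds with $9s$ in place of $s$.*

*Proof.* For large $C_1$, Lemma 4(b) and (8) give
$$\tfrac13\|h\|^2\le\|h\|_n^2\le3\|h\|^2,\qquad h\in V_j .$$
Hence $\|h\|^2\ge(\rho^2/3)\|h\|_{\mathcal H_j}^2$ on $V_j$. The min–max principle then bounds the dimension.

By (4),
$$\sum_{j\in J}\|h_j\|_n\le\frac16\sum_{j\notin J}\|h_j\|_n+\sqrt{3s}\,\Big\|\sum_jh_j\Big\| .$$
By Lemma 4(c) and (8), the last term is at most
$$\sqrt{6s}\,\Big\|\sum_jh_j\Big\|_n+\frac1{12}\sum_j\|h_j\|_n$$
when $C_1$ is large. Rearranging gives (9) with $3\sqrt s$ in place of $\sqrt s$. ∎

### 3.2. The capped penalty

The criterion (3) obeys an oracle inequality that involves no geometry.

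**Lemma 6.** *Condition on the design. With probability at least $1-1/(Nn)$, for every $I\in\mathcal I$ and every $f=\sum_jf_j$ with $f_j\in\mathcal H_j$,*
$$\tfrac12\|\hat f-f_*\|_n^2+\operatorname{pen}_{\hat I}(\hat f)\le\tfrac32\|f-f_*\|_n^2+221\operatorname{pen}_I(f).$$

*Proof.* Taking $\delta=\hat\epsilon$ in the definition of $\hat\epsilon$ gives
$$\sum_k\min(\hat\lambda_k^{(j)},\hat\epsilon^2)\le4n\hat\epsilon^4 .$$
Let $Q_j$ project onto the eigenvectors of $\hat K_j$ with eigenvalues at least $\hat\epsilon^2$, and let $B_j=\hat K_j^{1/2}(\mathrm{Id}-Q_j)$. Then
$$\operatorname{rank}Q_j\le4n\hat\epsilon^2,\qquad\|B_j\|\le\hat\epsilon,\qquad\operatorname{tr}B_j^2\le4n\hat\epsilon^4 .$$
For a set $A$ of indices, let $Q_A$ project onto the sum of the ranges of the $Q_j$, $j\in A$. Put $\xi_A=\xi-Q_A\xi$.

For any fixed matrix $B$, Gaussian concentration gives $|B\xi|\le\|B\|_{\rm HS}+\|B\|\sqrt{2x}$ with probability at least $1-e^{-x}$. There are at most $e^{2n\hat\epsilon^2}$ sets $A$ with $\#A\le2n\hat\epsilon^2/\Lambda$, and $2N+1\le e^{n\hat\epsilon^2}$. Take $x=4n\hat\epsilon^2$. With probability at least $1-e^{-n\hat\epsilon^2}$, for all these sets $A$ and all $j$,
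$$|Q_A\xi|\le5\hat\epsilon\sqrt{n\,\#A},\qquad|Q_j\xi_A|\le5\hat\epsilon\sqrt n,\qquad|B_j\xi_A|\le5\hat\epsilon^2\sqrt n .$$
Moreover $Q_j\xi_A=0$ for $j\in A$. By (7), every $h\in\mathcal H_j$ therefore satisfies
$$n^{-1}|\langle\xi_A,h\rangle|\le5\hat\epsilon\|h\|_n\mathbf 1\{j\notin A\}+5\hat\epsilon^2\|h\|_{\mathcal H_j}.$$

Take $A=I\cup\hat I$ and write $p=\operatorname{pen}_{\hat I}(\hat f)+\operatorname{pen}_I(f)$. Then $\hat\epsilon^2\#A\le p$, and
$$\frac2n\langle\xi,\hat f-f\rangle\le10\sqrt p\,\|\hat f-f\|_n+10p\le\tfrac12\|\hat f-f_*\|_n^2+\tfrac12\|f-f_*\|_n^2+110p .$$
Since $(\hat I,\hat f)$ minimizes (3),
$$\|\hat f-f_*\|_n^2+111\operatorname{pen}_{\hat I}(\hat f)\le\|f-f_*\|_n^2+111\operatorname{pen}_I(f)+\frac2n\langle\xi,\hat f-f\rangle .$$
The last two displays prove the lemma. ∎

## 4. Proofs of the oracle inequalities

We first prove a fixed-design oracle inequality, in which the target need not be sparse.

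**Theorem 7.** *Condition on the design, and suppose $\|f_*\|_n\le N$. Let $f=\sum_{j\in J}f_j$ with $d=\#J\le n\hat\epsilon^2/\Lambda$. Let $\rho\in[n^{-1/2},1]$ be dyadic. Suppose that the spaces $V_j$ have dimension at most $m$ and satisfy (9) with some $s\ge d$. Put*
$$\delta=\|f-f_*\|_n+\rho\sum_{j\in J}\|f_j\|_{\mathcal H_j}.$$
*Then, with probability at least $1-2/(Nn)$,*
$$\begin{aligned}\|\hat f-f_*\|_n^2+\hat\epsilon^2\sum_j\|\hat f_j\|_{\mathcal H_j}\le{}&C\|f-f_*\|_n^2+C\hat\epsilon^2\sum_{j\in J}\big(1+\|f_j\|_{\mathcal H_j}\big)\\&+C\hat\epsilon\Big(\sqrt s\,\delta+\frac{s^{5/4}(m\Lambda)^{1/4}+s^{3/2}\Lambda^{1/2}}{\sqrt n}\Big).\end{aligned}$$

The proof rests on the following property of the search, which is established in Section 5.

**Lemma 8.** *Let the spaces $V_j$ have dimension at most $m$ and satisfy (9) with $s\ge d\ge1$. Let $Y=\mu+\xi$, where $|\mu|\le Nn$ and*
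$$\mu=b+\sum_jv_j,\qquad v_j\in V_j,\qquad v_j=0\ \text{ for }j\notin J .$$
*With probability at least $1-1/(Nn)$, at every level $t$ such that*
$$t^2\ge C_3\big(\sqrt{ms\Lambda}+s\Lambda\big)\qquad\text{and}\qquad t^2\ge|b|^2/s,\tag{10}$$
*the recorded vector $\hat w$ satisfies*
$$\sum_j\Big(\sqrt{t\hat w_j}-\sqrt{|v_j|}\Big)^2\le34\,st .$$

*Proof of Theorem 7.* Put $\mu=f_*$, $v_j=P_jf_j$ and $b=\mu-\sum_jv_j$. By (8), $|b|\le\sqrt n\,\delta$. Define
$$t_*=\big(C_3\sqrt{ms\Lambda}+C_3s\Lambda\big)^{1/2}+\sqrt{n/s}\,\delta .$$
We claim that some $I\in\mathcal I$ with $\#I\le d$ satisfies
$$\sum_{j\notin I}|v_j|\le Cst_* .\tag{11}$$

Suppose first that $t_*\le t_0$. The search visits a level $t\in[t_*,4t_*]$, and this level satisfies (10). Let $I$ consist of the $d$ indices with the largest weights at that level. The sets $J\setminus I$ and $I\setminus J$ have the same size, so
$$\sum_{j\in J\setminus I}\hat w_j\le\sum_{j\in I\setminus J}\hat w_j .$$
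Since $v_j=0$ on $I\setminus J$, Lemma 8 gives
$$\sum_{j\in J\setminus I}|v_j|\le2\sum_{j\in J\setminus I}\Big(\sqrt{t\hat w_j}-\sqrt{|v_j|}\Big)^2+2\sum_{j\in I\setminus J}t\hat w_j\le68\,st .$$

If $t_*>t_0$, then $|\mu|\le t_*$. In this case (9) gives $\sum_j|v_j|\le\sqrt s(|\mu|+|b|)\le2st_*$, and we take $I=\emptyset$. This proves (11).

By (8) and (11),
$$\sum_{j\notin I}\|f_j\|_n\le Cst_*/\sqrt n+\delta .$$
Insert this in Lemma 6. ∎

*Proof of Theorem 1.* Work on the event of Lemma 4, which depends only on the design. By (5) we have $n^{-1/2}\le\rho\le1$, so there is a dyadic $\rho'\in[\rho,2\rho)$ in the range of the search.

By Lemma 5, the spaces $V_j$ for $\rho'$ have dimension at most $m(\rho/2)$ and satisfy (9) with $9s$. By (5) and Lemma 4(a), $d\le n\hat\epsilon^2/\Lambda$ when $C_1$ is large. Also $\|f_*\|_n\le d\le N$.

Apply Theorem 7 with $f=f_*$. Here $\delta\le2d\rho$. By (5), both $(m(\rho/2)\Lambda)^{1/4}$ and $\Lambda^{1/2}$ are at most $\sqrt n\rho$. Hence
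$$\|\hat f-f_*\|_n^2+\epsilon^2\sum_j\|\hat f_j-f_j\|_{\mathcal H_j}\le CR,\qquad R=d\epsilon^2+s^{3/2}\epsilon\rho .$$
The upper bound in (5) gives $R\le2s\epsilon^2$. Lemma 4(c) now yields
$$\|\hat f-f_*\|^2\le CR+\frac{C\Lambda^4R^2}{n\epsilon^4}\le CR\Big(1+\frac{s\Lambda^4}{n\epsilon^2}\Big)\le CR .\qquad∎$$

*Proof of Theorem 2.* Use Lemmas 5 and 8 with $v_j=P_jf_j$. Here $|b|\le\sqrt n\,d\rho$. By (5) and $d\le s$, every level $t\ge C_2\sqrt{sn}\,\rho$ satisfies (10) with $9s$ in place of $s$.

It remains to replace $|v_j|/\sqrt n$ by $\|f_j\|_n$. By (8),
$$\sum_j\Big(\sqrt{\|f_j\|_n}-\sqrt{\|v_j\|_n}\Big)^2\le\sum_j\|f_j-v_j\|_n\le d\rho\le Cst/\sqrt n .\qquad∎$$

*Proof of Proposition 3.* The construction adapts a two-column example for the Lasso due to Foygel and Srebro (2011).

Take $ND$ Walsh functions $\phi_{jk}$ on $n$ points, indexed by $j\le N$ and $k\le D$. They take values $\pm1$ and are orthonormal for $\|\cdot\|_n$. Choose $\vartheta$ with $1-\cos\vartheta=\beta^{-2}$. Set $\psi_{jk}=\phi_{jk}$ for $j\ne2$, and
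$$\psi_{2k}=\cos\vartheta\,\phi_{1k}+\sin\vartheta\,\phi_{2k},\qquad K_j=\frac1{2D}\sum_{k\le D}\psi_{jk}\otimes\psi_{jk}.$$
Then $K_j(x,x)\le1$ and $\|h\|_{\mathcal H_j}=\sqrt{2D}\|h\|_n$. Since $C\Lambda\le D\le\sqrt n$, we have $\hat\epsilon^2\asymp D/n$.

We also have $|h_1|^2+|h_2|^2\le\beta^2|\sum_jh_j|^2$. This gives (4) and (9) for $J=\{1,2\}$, with $s=2\beta^2$.

Let $e\in\mathbb R^n$ be the unit vector proportional to $\psi_{21}-\psi_{11}$. Its projections on $\mathcal H_1$ and on $\mathcal H_2$ have length $1/(\sqrt2\beta)$. Put
$$f_*=Ae,\qquad A=\beta\sqrt D/8 .$$
Its two components have $\mathcal H_j$-norm $\beta^2D/(8\sqrt n)\le1$. Apply Theorem 7 with the smallest dyadic $\rho\ge n^{-1/2}$ and $m=D$. Because $D\ge\beta^{10}\Lambda$, it gives $\|\hat f-f_*\|_n^2\le CD/n$.

On this dictionary (1) is a multiple of
$$\tfrac12\Big|Y-\sum_jh_j\Big|^2+\ell\sum_j|h_j|$$
for some $\ell\ge0$. The problem separates into the pair $\{1,2\}$ and the single indices $j\ge3$. With probability at least $1-Ne^{-cD}$, two things hold. The projection of $\xi$ on each $\mathcal H_j$, $j\ge3$, has length at least $\frac34\sqrt D$. Its projection on $\mathcal H_1+\mathcal H_2$ has length at most $\sqrt{3D}\le A$.

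If $\ell<\sqrt D/2$, then $|\tilde f_j|\ge\sqrt D/4$ for each $j\ge3$. Hence $|\tilde f-f_*|^2\ge\beta^2D/16$.

If $\ell\ge\sqrt D/2$, comparison with $h_1=h_2=0$ gives $\ell(|\tilde f_1|+|\tilde f_2|)\le2A^2$. Therefore
$$\langle\tilde f,e\rangle\le\frac{2A^2}{\sqrt2\,\beta\ell}\le\frac A2,$$
and $|\tilde f-f_*|^2\ge A^2/4=\beta^2D/256$. ∎

## 5. Analysis of the search

We now prove Lemma 8. The plan is to show that the search behaves as if it were run on noiseless data. The noise is controlled only at sparse weight vectors, so we must also show that the weights stay sparse along the whole path. Throughout, $t$ satisfies (10). In particular $|b|\le t\sqrt s$.

**Step 1: the noiseless criterion.** Define
$$F_t(w)=\langle\mu,M_w\mu\rangle+t^2\sum_jw_j,\qquad G_t(w)=F_t(w)-2t\sum_j|v_j| .$$
For a given $w$, put
$$r=M_w\mu,\qquad g_j=w_jP_jr,\qquad\gamma_j=|P_jr|/t .$$
Then $\mu=r+\sum_jg_j$ and $|g_j|=tw_j\gamma_j$. It follows that
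$$F_t(w)=|r|^2+2t\sum_j|g_j|+t^2\sum_jw_j(\gamma_j-1)^2 .\tag{12}$$

Write
$$a_1=\sum_{j\in J}|g_j-v_j|,\qquad a_0=\sum_{j\notin J}|g_j|,$$
and measure the error of $w$ by
$$\mathcal D_t(w)=|r|^2+t(a_1+a_0)+t^2\sum_jw_j(\gamma_j-1)^2 .$$
Since $\sum_j(v_j-g_j)=r-b$, condition (9) gives
$$a_1-a_0/3\le\sqrt s\,|r|+st .\tag{13}$$

We claim that
$$G_t(w)\le2\mathcal D_t(w)\qquad\text{and}\qquad\mathcal D_t(w)\le2G_t(w)+15st^2 .\tag{14}$$
The first inequality follows from (12) and the triangle inequality. For the second, (12) also gives
$$G_t(w)\ge|r|^2+2t(a_0-a_1)+t^2\sum_jw_j(\gamma_j-1)^2 .$$
Now $a_1+a_0=2(a_0-a_1)+3(a_1-a_0/3)$. Hence, by (13),
$$\mathcal D_t(w)\le G_t(w)+3t\sqrt s\,|r|+3st^2\le G_t(w)+\tfrac12|r|^2+\tfrac{15}2st^2 .$$
As $|r|^2\le\mathcal D_t(w)$, (14) follows.

Next use $|1-\sqrt\gamma|\le|1-\gamma|$ and $(\sqrt{|g_j|}-\sqrt{|v_j|})^2\le|g_j-v_j|$. They give
$$t\sum_j\Big(\sqrt{tw_j}-\sqrt{|v_j|}\Big)^2\le2\mathcal D_t(w).\tag{15}$$
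In particular, $t^2\sum_{j\notin J}w_j\le2\mathcal D_t(w)$.

Call a grid point $w$ *good at level $t$* if
$$G_t(w)\le340\,st^2\qquad\text{and}\qquad F_t(w)\le|\mu|^2 .$$
For a good point, (14) and (15) give $\sum_{j\notin J}w_j\le1390s$. Every nonzero weight is at least $q^{-2}$. So a good point belongs to the set $\mathcal W$ of grid points with at most $(1+1390q^2)s$ nonzero coordinates, all at most $(Nn)^2$. This set is nonrandom and does not depend on $t$. It has at most $e^{Cs\Lambda}$ elements.

**Step 2: the effect of one move.** Consider a move from $w$ to $w'$ that changes $w_j$ by $\eta$, which may be negative. Put $u=(1+w_j)^{-1/2}$.

For an upward move, $\eta=2\sqrt{w_j}/q+q^{-2}$. For a downward move, $|\eta|=2\sqrt{w_j}/q-q^{-2}$ and $\sqrt{w_j}\ge1/q$. In both cases
$$\frac1{2q^2u}\le|\eta|\le\frac3{qu}.\tag{16}$$

Let $H=P_jM_wP_j$. Since $M_w\preceq(\mathrm{Id}+w_jP_j)^{-1}$ and $M_w^2\preceq M_w$, we have $\|H\|\le u^2$ and $\|M_wP_j\|\le u$. In particular $\|\eta H\|\le3u/q$. The Woodbury identity gives
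$$E:=M_w-M_{w'}=\eta\,M_wP_j(\mathrm{Id}+\eta H)^{-1}P_jM_w .$$
Thus $E$ is semidefinite of rank at most $m$. By (16),
$$\|E\|\le2|\eta|u^2\le1,\qquad|E\mu|\le2|\eta|u\,t\gamma_j\le t\gamma_j .\tag{17}$$
The decrease of the noiseless criterion is
$$\Delta:=F_t(w)-F_t(w')=\eta t^2(\kappa\gamma_j^2-1),\qquad\text{where }|1/\kappa-1|\le3u/q .\tag{18}$$

**Step 3: the noise.** By the trace correction in (2),
$$\hat F_t(w)-\hat F_t(w')=\Delta+Z,\qquad Z=2\langle E\mu,\xi\rangle+\langle\xi,E\xi\rangle-\operatorname{tr}E .$$
Apply the Gaussian tail bound to the linear term and Lemma 1 of Laurent and Massart (2000) to the quadratic term. With probability at least $1-4e^{-x}$,
$$|Z|\le2\sqrt{2x}\,|E\mu|+2\sqrt{mx}+2x .$$
Take $x=Cs\Lambda$. With probability at least $1-1/(Nn)$, this bound then holds for every move from every $w\in\mathcal W$. We work on this event from now on.

Let $\zeta=q^{-3}$. By (17) and (10), if $C_3$ is large enough, then
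$$|Z|\le\frac\zeta{12}t^2(1+\gamma_j).$$
If $\gamma_j\le2$, the right-hand side is at most $\zeta t^2/4$. If $\gamma_j>2$, then $1+\gamma_j\le\gamma_j^2$, and (16) and (18) give $|\Delta|\ge t^2\gamma_j^2/(4q^2)$. So in all cases
$$|Z|\le\tfrac14\zeta t^2+\tfrac14|\Delta| .$$
This has two consequences for moves from points of $\mathcal W$.

- A move that the search accepts has $\Delta>0$.
- A move that the search would not accept has $\Delta\le2\zeta t^2$.

**Step 4: points at which the search stops.** Suppose that $w\in\mathcal W$ and that no move is accepted. For the upward move in coordinate $j$, (16) and (18) give $\kappa\gamma_j^2\le1+4u/q$. Hence
$$\gamma_j^2\le(1+3u/q)(1+4u/q)\le1+u/4 .$$
If $w_j>0$, the downward move gives in the same way
$$\gamma_j^2\ge(1-3u/q)(1-4u/q)\ge1-u/4 .$$
Therefore $\gamma_j\le5/4$ for all $j$, and
$$|\gamma_j-1|\le\frac1{4\sqrt{1+w_j}}\qquad\text{whenever }w_j>0 .\tag{19}$$

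These are approximate optimality conditions for the noiseless group Lasso, and we can use the cone argument of Bickel, Ritov and Tsybakov (2009). For $j\in J$, we have $\langle r,v_j-g_j\rangle\le\frac54t|v_j-g_j|$. For $j\notin J$, we have $\langle r,g_j\rangle=t\gamma_j|g_j|\ge\frac34t|g_j|$. Since $r=b+\sum_j(v_j-g_j)$,
$$|r|^2\le|r||b|+\tfrac54ta_1-\tfrac34ta_0=|r||b|-\tfrac14t(a_1+a_0)+\tfrac32t(a_1-a_0/3).$$
By (13),
$$|r|^2+\tfrac14t(a_1+a_0)\le\tfrac52t\sqrt s\,|r|+\tfrac32st^2\le\tfrac34|r|^2+\tfrac{43}{12}st^2 .$$
Thus $|r|^2+t(a_1+a_0)\le15st^2$.

By (19), $tw_j\le\frac43|g_j|$ for all $j$. Using (19) once more,
$$\sum_jw_j(\gamma_j-1)^2\le\frac1{16}\sum_j\frac{w_j}{1+w_j}\le\frac1{16}\Big(d+\frac{4a_0}{3t}\Big)\le2s .$$
Altogether,
$$\mathcal D_t(w)\le17st^2 .\tag{20}$$
The constant in (20) does not depend on how accurate the starting point was. This is what keeps errors from accumulating along the path.

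**Step 5: induction over the levels.** The levels that satisfy (10) form an initial segment of the path. We show that the search starts each of them at a good point.

At the first level, $w=0$ and $F_{t_0}(0)=|\mu|^2\le t_0^2$. So the starting point is good.

Suppose that the search starts level $t$ at a good point. Good points lie in $\mathcal W$. By Step 3, every accepted move therefore lowers $F_t$ and leads to another good point. The recorded vector $\hat w$ thus lies in $\mathcal W$, and it satisfies (20) by Step 4.

For $y\ge0$ we have
$$\frac1{1+4y}\le\frac3{4(1+y)^2}+\frac1{4(1+y)} .$$
Applying this to the matrix $\sum_j\hat w_jP_j$, with $r=M_{\hat w}\mu$, gives
$$F_{t/4}(4\hat w)\le\tfrac34|r|^2+\tfrac14F_t(\hat w).$$
By (12), the right-hand side is at most $F_t(\hat w)\le|\mu|^2$. Subtracting $\frac t2\sum_j|v_j|$ and using (14) and (20), we also get
$$G_{t/4}(4\hat w)\le\tfrac34|r|^2+\tfrac14G_t(\hat w)\le\tfrac54\mathcal D_t(\hat w)\le340\,s(t/4)^2 .$$
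So $4\hat w$ is good at level $t/4$, and the induction continues.

Hence (20) holds for the recorded vector at every level satisfying (10). Together with (15), this gives
$$\sum_j\Big(\sqrt{t\hat w_j}-\sqrt{|v_j|}\Big)^2\le34\,st,$$
which is Lemma 8. ∎
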